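\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SN}{\operatorname{SN}}
\newcommand{\Id}{\mathbf{1}}

\begin{document}
\title{Guessing and Entanglement Dilution:\\ The Exact Entanglement Cost of Two Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of preparing many copies of a mixed entangled state without error, by local operations and classical communication, is considered. It is first related to guessing with quantum side information. It is then shown that, for a symmetric family of sources, a collective measurement removes the large deviations of the list length, so that the longest list is less than twice the mean. This gives a closed formula for the exact entanglement cost of every two-qubit state: $n$ copies require precisely $\lceil n\log_2\kappa\rceil$ ebits, where $\kappa$ is an explicit function of Wootters' four singular values. The exact costs of all isotropic states and all qubit channels are also obtained. Finally, the guessing exponents of several quantum sources are computed, and the sandwiched R\'{e}nyi lower bound on this exponent is shown not to be tight.
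\end{abstract}

\begin{IEEEkeywords}
guessing, quantum side information, entanglement cost, Schmidt number, large deviations.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

Let $\omega$ be a state of two finite-dimensional quantum systems held by distant parties. Suppose that the parties must prepare it with no error at all, using local operations and classical communication (LOCC) and a supply of maximally entangled qubit pairs (ebits). Write $m(\omega)$ for the smallest number of ebits that suffices. Since $m$ is subadditive, the {\em exact entanglement cost}
\begin{equation}
  \label{eqn:cost}
  C_0(\omega) := \lim_{n\to\infty}\frac{1}{n}\, m(\omega^{\otimes n})
\end{equation}
exists. The same quantity gives the number of noiseless qubits per use needed to simulate a noisy channel perfectly when classical communication is free.

Terhal \& Horodecki \cite{TH} introduced the Schmidt number of a mixed state, whose logarithm, rounded up, is $m(\omega)$. They computed it for one copy of an isotropic state. They also found that it is not multiplicative: one ebit suffices for two copies of the two-qubit isotropic state of fidelity $1/\sqrt2$. Yue \& Chitambar \cite{YC} showed that this failure can be extreme, so the limit in (\ref{eqn:cost}) cannot be dropped. For an entangled isotropic state of local dimension $d$ and fidelity $F$, the results of \cite{TH} give
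\begin{equation}
  \label{eqn:oldBounds}
  \log_2 (dF) \leq C_0(\omega) \leq \log_2 \lceil dF \rceil .
\end{equation}
To our knowledge the value has been known only at special parameters, where a construction on finitely many copies meets the lower bound, and no formula has been available even for two qubits. More is known when LOCC is enlarged to the operations that preserve positivity of the partial transpose (PPT); see Audenaert, Plenio \& Eisert \cite{APE}, Wang \& Wilde \cite{WW}, and Lami, Mele \& Regula \cite{LMR}. For LOCC those results supply only lower bounds.

We approach (\ref{eqn:cost}) through guessing. Massey \cite{Massey} asked how many guesses are needed to find a random secret, and Arikan \cite{Arikan} showed that the $\rho$th moment of this number grows at a rate given by the R\'{e}nyi entropy of order $1/(1+\rho)$. Hanawal \& Sundaresan \cite{HS} organized such results around two steps: exchange the guessing problem for an equivalent compression problem, and read the exponent off the Legendre-Fenchel dual of the rate function of the information spectrum. Guessing with quantum side information was studied by Chen et al.\ \cite{CCWF} and by Hanson, Katariya, Datta \& Wilde \cite{HKDW}. The latter bounded the first-moment exponent from below by a sandwiched conditional R\'{e}nyi entropy and left open whether equality holds.

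The two steps of \cite{HS} have analogues for quantum sources. The compression problem becomes entanglement dilution, and the number of guesses becomes a Schmidt rank. Our main step has no classical counterpart: the spectrum can be collapsed to a point, located at the value of the Legendre-Fenchel dual at $\rho=1$. As a result we prove that every two-qubit state satisfies, for every $n$,
\begin{equation}
  \label{eqn:headline}
  m(\omega^{\otimes n}) = \lceil n\log_2\kappa(\omega)\rceil, \qquad
  \kappa(\omega)=\max\Big\{1,\ \frac{2\lambda_1}{\lambda_1+\lambda_2+\lambda_3+\lambda_4}\Big\},
\end{equation}
where the $\lambda_j$ are the numbers in Wootters' formula for the concurrence \cite{Wootters}. We prove that the lower bound in (\ref{eqn:oldBounds}) is tight for all $d$ and all $F \geq 1/d$. We also compute guessing exponents for symmetric and for binary quantum sources, and answer the question of \cite{HKDW} in the negative.

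Several ingredients come from earlier work. Pusey, Barrett \& Rudolph \cite{PBR} showed that a collective measurement can exclude a sequence of states with certainty when separate measurements cannot. Crickmore et al.\ \cite{Crickmore} found the least {\em mean} list length for sequences of qubits. Absorbing an atypical part of a mixture into its typical part recalls the work of Yu \& Tan \cite{YuTan} on exact common information. Our reduction of general two-qubit states uses Wootters' decomposition \cite{Wootters} and the filtering normal form of Verstraete, Dehaene \& De Moor \cite{VDD}. The new step is Theorem \ref{thm:collapse}, which turns the mean list length into a worst-case guarantee.

Section II relates guessing to compression and to entanglement dilution. Section III computes the relevant spectrum and states the main results. Section IV applies them to particular states, channels and sources. The proofs are in Section V, and Section VI lists what remains open.

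\section{Guessing and Entanglement Dilution}
\label{sec:equivalence}

We write $\Id$ for an identity matrix, $J$ for an all-ones matrix, and $v^*$ for the conjugate transpose of $v$.

\subsection{Guessing and compression}

A {\em source} is a finite family $(\xi_x : x\in\mathbb{X})$ of positive semidefinite matrices with $\sum_x\tr\xi_x=1$. The secret equals $x$ with probability $\tr\xi_x$, in which case the guesser holds the state $\xi_x/\tr\xi_x$. For $n$ independent copies, put $\xi_{x^n}=\xi_{x_1}\otimes\cdots\otimes\xi_{x_n}$. A {\em strategy} consists of a measurement $(M_y)$ on all $n$ systems, with finitely many outcomes, and a guessing order for each outcome.\footnote{Interleaving measurements with guesses gives no extra power \cite{HKDW}.} Let $G$ be the position of the secret in the chosen order. For $\rho>0$, the {\em guessing exponent} is
\[
  E(\rho) := \lim_{n\to\infty}\frac1n\ln\ \inf_{\text{strategies}}\mathbb{E}[G^{\rho}].
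\]

Put $\alpha=1/(1+\rho)$. For a nonnegative vector $u$, H\"{o}lder's inequality gives
\begin{equation}
  \label{eqn:holder}
  \|u\|_\alpha := \Big(\sum_x u(x)^\alpha\Big)^{1/\alpha} = \inf_Q\sum_x u(x)\,Q(x)^{-\rho},
\end{equation}
where $Q$ ranges over strictly positive probability mass functions (pmfs). The right side is an exponential moment of the ideal code length $-\ln Q$. If $u$ is a pmf, then $\|u\|_\alpha=\exp\{\rho H_\alpha(u)\}$, with $H_\alpha$ the R\'{e}nyi entropy. For $N\geq0$ define
\[
  \phi_n(N) := \big\|\big(\tr N\xi_{x^n}\big)_{x^n}\big\|_\alpha,
  \qquad \Psi_n := \inf_{(M_y)}\sum_y\phi_n(M_y).
\]
By (\ref{eqn:holder}), $\phi_n$ is superadditive, so the infimum may be restricted to rank-one measurements. The following is Arikan's inequality \cite{Arikan}, with the argument of \cite[Sec.~II]{HS}.

\begin{proposition}
\label{prop:arikan}
For a fixed measurement and the best guessing orders,
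\[
  (1+n\ln|\mathbb{X}|)^{-\rho}\sum_y\phi_n(M_y)\ \leq\ \mathbb{E}[G^\rho]\ \leq\ \sum_y\phi_n(M_y).
\]
Consequently $E(\rho)$ exists, and $E(\rho)=\lim_n n^{-1}\ln\Psi_n\leq\ln\Psi_1$.
\end{proposition}
\begin{IEEEproof}
Fix $y$. A guessing order defines the pmf $Q=1/(hG)$, where $h=\sum_{j\leq|\mathbb{X}|^n}1/j\leq 1+n\ln|\mathbb{X}|$. Conversely, guessing in decreasing order of a pmf $Q$ gives $G\leq1/Q$. Both inequalities now follow from (\ref{eqn:holder}). Product measurements give $\Psi_{n+k}\leq\Psi_n\Psi_k$, and $\Psi_n\geq1$, so Fekete's lemma applies.
\end{IEEEproof}

\subsection{Entanglement dilution}

\begin{definition}
The {\em Schmidt number} $\SN(\omega)$ of a bipartite matrix $\omega\geq0$ is the least $k$ such that $\omega=\sum_jv_jv_j^*$ with every $v_j$ of Schmidt rank at most $k$. A {\em filtering} of $\omega$ is a matrix $(A\otimes B)\,\omega\,(A\otimes B)^*$, where $A$ and $B$ are arbitrary.
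\end{definition}

Let $\Phi_d=d^{-1/2}\sum_x|x\rangle|x\rangle$. The {\em Choi state} of a channel is the result of sending one half of $\Phi_d$ through it. The next facts are standard \cite{TH}, \cite{CK}.

\begin{proposition}
\label{prop:schmidt}
\begin{enumerate}
\item The set $\{\omega:\SN(\omega)\leq k\}$ is a closed convex cone, and is preserved by filtering.
\item A state on $\mathbb{C}^d\otimes\mathbb{C}^d$ satisfies $\SN(\omega)\geq d\,\Phi_d^*\,\omega\,\Phi_d$.
\item $m(\omega)=\lceil\log_2\SN(\omega)\rceil$.
\item The least number of ebits with which LOCC can simulate a channel exactly is $m(\omega)$, where $\omega$ is its Choi state.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The unit vectors of Schmidt rank at most $k$ form a compact set, and $A\otimes B$ does not raise Schmidt rank. This gives 1). The coefficient matrix of such a vector has trace norm at most $\sqrt k$, which gives 2).

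The output of an LOCC protocol is a sum of filterings of its input, so $m$ ebits produce only states with $\SN\leq2^m$. Conversely, one party can draw a pure component of $\omega$ at random, announce the choice, and teleport one half of it. This gives 3).

For 4), a simulation can be used to prepare the Choi state. Conversely, a decomposition of the Choi state into vectors of Schmidt rank at most $2^m$ yields Kraus operators of rank at most $2^m$. The sender applies them, announces which one occurred, and teleports the result.
\end{IEEEproof}

\subsection{Lists and Schmidt ranks}

Consider a source of pure states, $\xi_x=p_x\psi_x\psi_x^*$. Its {\em Gram matrix} is $\Gamma(x,x')=\sqrt{p_xp_{x'}}\,\psi_x^*\psi_{x'}$. Let $V$ be the isometry $|x\rangle\mapsto|x\rangle|x\rangle$, so that $V\Gamma V^*$ is a bipartite state. The following correspondence goes back to \cite{HJW}; see \cite{JRS} for its use in state exclusion.

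\begin{proposition}
\label{prop:dictionary}
The joint pmfs of secret and outcome produced by rank-one measurements are exactly those of the form $P(x,y)=|v_y(x)|^2$ with $\sum_yv_yv_y^*=\Gamma$. The least $k$ for which some strategy has $G\leq k$ with probability one is $\SN(V\Gamma V^*)$.
\end{proposition}
\begin{IEEEproof}
Let $W=\sum_x\sqrt{p_x}\,|x\rangle\psi_x^*$, so that $WW^*=\Gamma$. A measurement $(z_yz_y^*)$ gives $v_y=Wz_y$. Conversely, if $\sum_yv_yv_y^*=\Gamma$, each $v_y$ lies in the range of $W$. Put $z_y=W^+v_y$, with $W^+$ the pseudoinverse. Then $\sum_yz_yz_y^*$ is the projection onto the span of the $\xi_x$-supports, and can be completed to a measurement by outcomes that never occur.

Every decomposition of $V\Gamma V^*$ consists of vectors $Vv_y$ with $\sum_yv_yv_y^*=\Gamma$. The Schmidt rank of $Vv_y$ is the size of the support of $v_y$, which is the number of secrets still possible after outcome $y$.
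\end{IEEEproof}

Thus the posterior pmf of the secret is a vector of squared Schmidt coefficients, and exact dilution of $V\Gamma V^*$ is worst-case guessing.

\section{Large Deviation Results and the Exact Cost}
\label{sec:results}

\subsection{Collapsing the spectrum}

For $d\geq2$ and $c\in[0,1]$, the {\em symmetric source} $(d,c)$ consists of $d$ equiprobable pure states whose pairwise inner products all equal $c$. Its Gram matrix and the associated bipartite state are
\[
  \Gamma_{d,c}=\frac{(1-c)\Id+cJ}{d},\qquad \tau_{d,c}=V\Gamma_{d,c}V^* .
\]
By Proposition \ref{prop:dictionary}, the two terms of $\Gamma_{d,c}$ describe a measurement that reveals the letter with probability $1-c$ and erases it with probability $c$. Apply it to each of $n$ copies. If $T$ is the set of erased positions, the secret is uniform on a list of length $L=d^{|T|}$. By Cram\'{e}r's theorem, the conditional information spectrum $n^{-1}\ln L$ has the large deviation property with rate function $I(t)=D(t/\ln d\,\|\,c)$, where $D$ is the binary relative entropy. As in \cite{HS}, the exponent of this strategy is the Legendre-Fenchel dual
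\begin{equation}
  \label{eqn:dual}
  I^*(\rho)=\sup_t\{\rho t-I(t)\}=\ln(1-c+c\,d^{\rho}).
\end{equation}
For $c>0$ its worst case is the trivial one, $L=d^n$.

If the side information were a classical string with erasures, nothing more could be done. A Gram matrix, however, has many decompositions. A rare long list can be mixed with a frequent short list nested inside it, and the mixture can be split again into lists of intermediate length. Our first result says that this can be done for all lists at once, leaving a spectrum concentrated at $I^*(1)$. For a nonempty set $\mathcal{L}$, let $u_{\mathcal{L}}=|\mathcal{L}|^{-1/2}\sum_{x\in\mathcal{L}}|x\rangle$.

\begin{thm}
\label{thm:collapse}
Let $d_i\geq2$ and $c_i\in[0,1]$ for $1\leq i\leq n$, and put $\Lambda=\prod_i(1+(d_i-1)c_i)$. Then $\bigotimes_i\Gamma_{d_i,c_i}$ is a convex combination of matrices $u_{\mathcal{L}}u_{\mathcal{L}}^*$ with $|\mathcal{L}|<2\Lambda$. If every $d_i=2$, the sets also satisfy $|\mathcal{L}|\leq2^{\lceil\log_2\Lambda\rceil}$.
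\end{thm}

The proof is in Section \ref{subsec:collapse}. The case $n=1$ is known \cite{Ringbauer}.

\subsection{The exact entanglement cost}

Let $\Sigma$ be the $4\times4$ antidiagonal matrix with entries $-1,1,1,-1$. For a two-qubit matrix $\omega\geq0$, put $\tilde\omega=\Sigma\,\overline{\omega}\,\Sigma$, and let $\lambda_1\geq\cdots\geq\lambda_4\geq0$ be the square roots of the eigenvalues of $\omega\tilde\omega$. Define $\kappa(\omega)$ by (\ref{eqn:headline}), with $\kappa(\omega)=1$ if all the $\lambda_j$ vanish.

The {\em isotropic state} of local dimension $d$ and fidelity $F$ is
\[
  \omega=F\,\Phi_d\Phi_d^*+\frac{1-F}{d^2-1}\,(\Id-\Phi_d\Phi_d^*).
\]
For it we put $\kappa(\omega)=\max\{1,dF\}$. The two definitions agree when $d=2$.

\begin{thm}
\label{thm:main}
Let each of $\omega_1,\ldots,\omega_n$ be a two-qubit state or an isotropic state, and put $\Lambda=\prod_i\kappa(\omega_i)$. Then
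\[
  \Lambda\ \leq\ \SN(\omega_1\otimes\cdots\otimes\omega_n)\ <\ 2\Lambda .
\]
If all of them are two-qubit states, then
\[
  m(\omega_1\otimes\cdots\otimes\omega_n)=\lceil\log_2\Lambda\rceil .
\]
In particular, $C_0(\omega)=\log_2\kappa(\omega)$ for every two-qubit state and every isotropic state, and $C_0$ is additive on tensor products of such states.
\end{thm}

The proof is in Section \ref{subsec:main}. It shows that each of these states has the same cost as a suitable $\tau_{d,c}$, namely $I^*(1)/\ln2$.

\subsection{Guessing exponents}

\begin{thm}
\label{thm:guess}
\begin{enumerate}
\item For the symmetric source $(d,c)$ and every $\rho\geq1$,
\[
  E(\rho)=\rho\ln(1+(d-1)c).
\]
\item For every binary source $(\xi_0,\xi_1)$, pure or mixed, and every $0<\rho\leq1$,
\begin{equation}
  \label{eqn:binary}
  E(\rho)=\ln\inf_{0<S<\Id}\big\{\tr\xi_0S^{-\rho}+\tr\xi_1(\Id-S)^{-\rho}\big\}.
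\end{equation}
\end{enumerate}
\end{thm}

The converse in part 2) rests on the following single-letter certificate. Its proof follows the usual argument for additivity of accessible information \cite{DLT}.

\begin{proposition}
\label{prop:certificate}
Let $\rho>0$, and let $Z\geq0$ satisfy $\tr ZN\leq\phi_1(N)$ for all $N\geq0$. Then $E(\rho)\geq\ln\tr Z$.
\end{proposition}

Both statements are proved in Section \ref{subsec:guess}.

\subsection{Additional results used in the proofs}

Order the subsets of $\{1,\ldots,n\}$ by inclusion. A family of subsets is an {\em up-set} if it contains every superset of each of its members.

\begin{proposition}[Harris \cite{Harris}]
\label{prop:harris}
If a random set $T$ contains the elements $1,\ldots,n$ independently, and $f$ and $g$ are nondecreasing, then $\mathbb{E}[f(T)g(T)]\geq\mathbb{E}[f(T)]\,\mathbb{E}[g(T)]$.
\end{proposition}

\begin{proposition}[Strassen \cite{Strassen}]
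\label{prop:strassen}
Let $\nu_-$ and $\nu_+$ be nonnegative measures of equal mass on the subsets of $\{1,\ldots,n\}$, with $\nu_-(\mathcal{U})\leq\nu_+(\mathcal{U})$ for every up-set $\mathcal{U}$. Then some nonnegative measure on the pairs $T\subseteq T'$ has first marginal $\nu_-$ and second marginal $\nu_+$.
\end{proposition}

\begin{proposition}[Operator inequalities \cite{Bhatia}, \cite{HP}]
\label{prop:operator}
Let $0<\rho\leq1$. On positive definite matrices, $R\mapsto R^{-\rho}$ is convex and order reversing. For a measurement $(M_y)$ and numbers $s_y>0$, one has $\sum_ys_y^{-\rho}M_y\geq(\sum_ys_yM_y)^{-\rho}$. For $R>0$ and $0<C\leq\Id$, one has $CR^\rho C\leq(CRC)^\rho$.
\end{proposition}

\section{Examples}
\label{sec:examples}

\begin{example}[Bell-diagonal states]
\label{example:bell}
Here $\tilde\omega=\omega$, so the $\lambda_j$ are the eigenvalues of $\omega$. If the largest is $F\geq1/2$, then
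\[
  m(\omega^{\otimes n})=\lceil n\log_2(2F)\rceil .
\]
At $F=1/\sqrt2$ this is $\lceil n/2\rceil$, which recovers the two-copy construction of \cite{TH}.

Put $c=2F-1$ and $r=(1-\sqrt{1-c^2})/2$. Wootters' entanglement of formation is the Shannon entropy of $(r,1-r)$. The exact cost $\log_2(1+c)$ is the R\'{e}nyi entropy of order $1/2$ of the same pmf, in bits, and hence its classical first-moment guessing exponent.

For Bell-diagonal and isotropic states, $\log_2\kappa$ is the logarithmic negativity. This is a lower bound on the exact cost under PPT operations \cite{APE}. For these states, therefore, PPT operations achieve no better rate than LOCC.
\end{example}

\begin{example}[Channels]
\label{example:channels}
By Proposition \ref{prop:schmidt}, simulating $n$ parallel uses of any qubit-to-qubit channel takes exactly $\lceil n\log_2\kappa(\omega)\rceil$ ebits, where $\omega$ is the Choi state.

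Take the generalized amplitude damping channel with damping $\gamma\in(0,1)$ and thermal population $\theta$. Put $b=\gamma\sqrt{\theta(1-\theta)}$ and $a=\sqrt{1-\gamma+b^2}$. The $\lambda_j$ are proportional to $a\pm\sqrt{1-\gamma}$, $b$, $b$, so
\[
  \kappa=\max\Big\{1,\ \frac{a+\sqrt{1-\gamma}}{a+b}\Big\}.
\]
At $\theta=0$ a full ebit per use is needed, however strong the damping.

The depolarizing channel $\sigma\mapsto(1-p)\sigma+p\Id/d$ has an isotropic Choi state. Its exact cost per use is $\log_2\max\{1,\ d(1-p)+p/d\}$.
\end{example}

\begin{example}[Two equiprobable pure states]
\label{example:pure}
Let the overlap be $c\in(0,1)$. With $r$ as in Example \ref{example:bell}, take $\psi_0=(\sqrt{1-r},\sqrt r)$ and $\psi_1=(\sqrt r,\sqrt{1-r})$.

For $\rho\leq1$ the objective in (\ref{eqn:binary}) is convex in $S$. It is invariant under complex conjugation and under $S\mapsto\Id-\Pi S\Pi$, where $\Pi$ swaps the two basis vectors. Averaging shows that we may take $S=\operatorname{diag}(s,1-s)$, and (\ref{eqn:holder}) then evaluates the infimum. Together with part 1) of Theorem \ref{thm:guess}, this gives
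\[
  E(\rho)=\rho\,H_{\max\{\alpha,\,1/2\}}(r,1-r)\qquad\text{for all }\rho>0 .
\]
This is Arikan's formula, except that the R\'{e}nyi order stops at $1/2$.

For $\rho>1$, measuring the copies separately gives at best the exponent $\ln\Psi_1$, and this is strictly larger than $E(\rho)$. To see it, let $w(P)=\|P\|_{1/2}\in[1,2]$ for a binary pmf $P$, and let $\ell$ be the tangent to $w\mapsto w^\rho$ at $1+c$. Then $\|P\|_\alpha\geq w(P)^\rho\geq\ell(w(P))$. The first inequality is strict unless $w(P)\in\{1,2\}$, and the second is strict unless $w(P)=1+c$. By compactness, $\|P\|_\alpha\geq\ell(w(P))+\delta$ for some $\delta>0$. The posterior has $\mathbb{E}[w]\geq1+c$ by (\ref{eqn:firstMoment}) below. Hence $\Psi_1\geq(1+c)^\rho+\delta$.
\end{example}

\begin{example}[BB84 states]
\label{example:bb84}
Let the secret select one of $|0\rangle,|1\rangle,|+\rangle,|-\rangle$ uniformly, and let $\rho=1$. The lower bound of \cite{HKDW} on $E(1)$ is the sandwiched entropy
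\[
  \widetilde H^{\uparrow}_{1/2}(X|B)=\ln\max_{\sigma}\Big(\sum_x\big\|\xi_x^{1/2}\sigma^{1/2}\big\|_1\Big)^2,
\]
where $\sigma$ ranges over states. Here it equals $\ln2$, by the Cauchy-Schwarz inequality.

For $N\geq0$, the four numbers $\tr N\xi_x$ are $(1\pm a)\tr N/8$ and $(1\pm b)\tr N/8$, with $a^2+b^2\leq1$. Put $s=\sqrt{1-a^2}$ and $t=\sqrt{1-b^2}$. Then $s+t\geq s^2+t^2\geq1$. Since $\sqrt{1+s}\geq1+(\sqrt2-1)s$ on $[0,1]$,
\[
  \phi_1(N)=\frac{\tr N}{4}\big(\sqrt{1+s}+\sqrt{1+t}\big)^2\geq\frac{(1+\sqrt2)^2}{4}\tr N .
\]
Equality holds for the projections onto $|0\rangle$ and $|1\rangle$. Proposition \ref{prop:arikan}, and Proposition \ref{prop:certificate} with $Z=(1+\sqrt2)^2\Id/4$, now give
\[
  E(1)=\ln\big(\tfrac32+\sqrt2\big)>\ln2 .
\]
The sandwiched bound is therefore not tight. The gap is a form of information locking \cite{locking}.
\end{example}

\section{Proofs}
\label{sec:proofs}

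\subsection{Proof of Theorem \ref{thm:collapse}}
\label{subsec:collapse}

Let $\mu$ be the law of a random set that contains each $i$ independently with probability $c_i$. Define
\[
  \Gamma_T=\bigotimes_{i\in T}\frac{J}{d_i}\ \otimes\ \bigotimes_{i\notin T}\frac{\Id}{d_i},
  \qquad L(T)=\prod_{i\in T}d_i,
\]
with the tensor factors in their original positions. Then
\[
  \bigotimes_i\Gamma_{d_i,c_i}=\sum_T\mu(T)\Gamma_T,\qquad \sum_T\mu(T)L(T)=\Lambda .
\]
Each $\Gamma_T$ is the average of $u_{\mathcal{L}}u_{\mathcal{L}}^*$ over the sets $\mathcal{L}$ obtained by fixing the letters outside $T$. These sets have size $L(T)$.

{\em Step 1: pairing short lists with long ones.} Put
\[
  \nu_-(T)=\mu(T)\,(\Lambda-L(T))_+,\qquad \nu_+(T)=\mu(T)\,(L(T)-\Lambda)_+ .
\]
These measures have equal mass. The function $L$ is nondecreasing, so for every up-set $\mathcal{U}$ Proposition \ref{prop:harris} gives
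\[
  \nu_+(\mathcal{U})-\nu_-(\mathcal{U})=\mathbb{E}\big[L(T)1_{\mathcal{U}}(T)\big]-\Lambda\,\mu(\mathcal{U})\geq0 .
\]
Let $\pi$ be the measure supplied by Proposition \ref{prop:strassen}. On its support, $T\subset T'$ and $L(T)<\Lambda<L(T')$. Its marginals show that
\begin{equation}
  \label{eqn:pairs}
  \sum_T\mu(T)\Gamma_T=\sum_{T:\,L(T)=\Lambda}\mu(T)\Gamma_T
  +\sum_{(T,T')}\pi(T,T')\Big[\frac{\Gamma_T}{\Lambda-L(T)}+\frac{\Gamma_{T'}}{L(T')-\Lambda}\Big].
\end{equation}
The first sum on the right involves only sets of size $\Lambda$, which satisfy both claimed bounds.

{\em Step 2: splitting a pair.} Fix $(T,T')$ in the support of $\pi$. Put $L=L(T)$, $N=L(T')/L$ and $k=\Lambda/L$, so that $1<k<N$. The bracket in (\ref{eqn:pairs}) is a positive multiple of
\begin{equation}
  \label{eqn:onePair}
  (1-\theta)\Gamma_T+\theta\,\Gamma_{T'}
  =\bigotimes_{i\in T}\frac{J}{d_i}\ \otimes\ \Gamma_{N,\theta}\ \otimes\ \bigotimes_{i\notin T'}\frac{\Id}{d_i},
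  \qquad \theta=\frac{k-1}{N-1}.
\end{equation}
The middle factor acts on the $N$ strings indexed by $T'\setminus T$.

Let $\mathcal{A}$ be a uniformly random set of $j$ of these strings. The matrix $\mathbb{E}[u_{\mathcal{A}}u_{\mathcal{A}}^*]$ has diagonal entries $1/N$ and off-diagonal entries $(j-1)/(N(N-1))$. It is therefore $\Gamma_{N,(j-1)/(N-1)}$, which is an affine function of $j$. Choosing $j\in\{\lfloor k\rfloor,\lceil k\rceil\}$ at random with mean $k$ gives $\Gamma_{N,\theta}$.

Hence (\ref{eqn:onePair}) is an average of matrices $u_{\mathcal{L}}u_{\mathcal{L}}^*$, where the strings of $\mathcal{L}$ are arbitrary on $T$, belong to $\mathcal{A}$ on $T'\setminus T$, and are fixed outside $T'$. These sets satisfy
\[
  |\mathcal{L}|\leq L\lceil\Lambda/L\rceil<\Lambda+L<2\Lambda .
\]
All coefficients in the resulting decomposition are nonnegative, and they sum to one because the trace is one.

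Finally, suppose every $d_i=2$, and let $M=2^{\lceil\log_2\Lambda\rceil}$. Then $L$ is a power of two smaller than $M$, so $M/L$ is an integer that is at least $\Lambda/L$. Thus $L\lceil\Lambda/L\rceil\leq M$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:main}

We compare each state with a symmetric one in both directions.

\begin{lemma}
\label{lem:reduction}
Let $\omega$ be a two-qubit state or an isotropic state, with local dimension $d$. Define $c\in[0,1]$ by $1+(d-1)c=\kappa(\omega)$.
\begin{enumerate}
\item $\omega$ is a sum, or an integral, of filterings of $\tau_{d,c}$.
\item Some limit of filterings of $\omega$ is a state $\omega'$ with $d\,\Phi_d^*\,\omega'\,\Phi_d\geq\kappa(\omega)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Positive scalars can be absorbed into a filtering. For any product vector $a\otimes b$, the matrix $(a\otimes b)(a\otimes b)^*$ is a filtering of $\tau_{d,c}$: use multiples of $A=a\langle0|$ and $B=b\langle0|$.

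{\em The case $\kappa(\omega)=1$.} The state is separable. For isotropic states with $F\leq1/d$ this is proved in \cite{HH}, and for two-qubit states with $\lambda_1\leq\lambda_2+\lambda_3+\lambda_4$ in \cite{Wootters}. This gives 1). For 2), choose a product vector $a\otimes b$ on which $\omega$ has positive expectation. Multiples of $A=|0\rangle a^*$ and $B=|0\rangle b^*$ filter $\omega$ to $\omega'=|00\rangle\langle00|$, which has $d\,\Phi_d^*\omega'\Phi_d=1$.

{\em Isotropic states with $F>1/d$.} The state $\tau_{d,c}$ has fidelity $c+(1-c)/d=F$ with $\Phi_d$. Averaging its conjugates by $U\otimes\overline U$ over Haar-distributed unitaries $U$ gives the isotropic state of the same fidelity \cite{HH}. This is 1). For 2), take $\omega'=\omega$.

{\em Two-qubit states with $\kappa(\omega)>1$, part 1).} Consider the symmetric bilinear form $\beta(v,w)=v^{\mathsf T}\Sigma w$. The number $\beta(v,v)$ is $-2$ times the determinant of the coefficient matrix of $v$. So $v$ is a product vector if $\beta(v,v)=0$, and a unit vector $v$ is maximally entangled if $|\beta(v,v)|=1$.

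Write $\omega=XX^*$ with $X$ of size $4\times4$. The symmetric matrix $R=X^{\mathsf T}\Sigma X$ satisfies $R^*R=X^*\tilde\omega X$, so its singular values are the $\lambda_j$. Takagi's factorization gives a unitary $U$ with $U^{\mathsf T}RU=\operatorname{diag}(\lambda_j)$. The columns $v_j$ of $XU$ form Wootters' decomposition:
\[
  \omega=\sum_jv_jv_j^*,\qquad\beta(v_j,v_k)=\lambda_j\delta_{jk}.
\]
The $v_j$ with $\lambda_j=0$ are product vectors, and have already been dealt with.

Let $s=\lambda_2+\lambda_3+\lambda_4$, so that $(1+c)/2=\lambda_1/(\lambda_1+s)$. If $s=0$, then $c=1$ and $\tau_{2,1}=\Phi_2\Phi_2^*$. Every vector has the form $(A\otimes B)\Phi_2$, so $v_1v_1^*$ is a filtering of $\tau_{2,1}$.

If $s>0$, put $e_j=v_j/\sqrt{\lambda_j}$ whenever $\lambda_j>0$. The remaining part of $\omega$ is
\begin{equation}
  \label{eqn:split}
  \sum_{j\geq2:\ \lambda_j>0}\frac{\lambda_j}{s}\,\big(\lambda_1e_1e_1^*+s\,e_je_j^*\big).
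\end{equation}
Fix $j$. The vectors $f_\pm=(e_1\pm\mathrm{i}e_j)/\sqrt2$ satisfy $\beta(f_\pm,f_\pm)=0$, so $f_+=a_0\otimes b_0$ and $f_-=a_1\otimes b_1$. Let $A$ have columns $a_0,a_1$, and let $B$ have columns $b_0,b_1$. With $\Phi^\pm=(|00\rangle\pm|11\rangle)/\sqrt2$ we have
\[
  (A\otimes B)\Phi^+=e_1,\qquad(A\otimes B)\Phi^-=\mathrm{i}e_j,\qquad
  \tau_{2,c}=\frac{\lambda_1\Phi^+(\Phi^+)^*+s\,\Phi^-(\Phi^-)^*}{\lambda_1+s}.
\]
Each term of (\ref{eqn:split}) is therefore a filtering of $\tau_{2,c}$.

{\em Two-qubit states with $\kappa(\omega)>1$, part 2).} We use the minimization argument of \cite{VDD}. If $\det A=\det B=1$, then $(A\otimes B)^{\mathsf T}\Sigma(A\otimes B)=\Sigma$. Such filterings preserve $R$, and hence the $\lambda_j$.

Let $\mathcal{O}$ be the closure of the set of all these filterings of $\omega$. It is invariant under them, and the trace attains its minimum on $\mathcal{O}$ at some $\eta\geq0$. By continuity $\eta$ has the same $\lambda_j$ as $\omega$, so $\eta\neq0$.

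Let $\eta_A$ and $\eta_B$ be the marginals of $\eta$. Filter $\eta$ by $e^{tH}\otimes\Id$, with $H$ Hermitian and traceless, and differentiate the trace at $t=0$. Minimality gives $\tr H\eta_A=0$. Thus $\eta_A=(\tr\eta)\Id/2$, and likewise for $\eta_B$. The two-qubit identity
\[
  \tilde\eta=(\tr\eta)\Id-\eta_A\otimes\Id-\Id\otimes\eta_B+\eta
\]
then shows that $\tilde\eta=\eta$. So the eigenvalues of $\eta$ are the $\lambda_j$, and its eigenspaces are invariant under the antilinear involution $v\mapsto\Sigma\overline v$.

The top eigenspace therefore contains a unit vector with $\Sigma\overline v=v$. For this vector $\beta(v,v)=1$, so it is maximally entangled. Rotate it to $\Phi_2$ by a local unitary, and normalize $\eta$. The resulting state has $2\,\Phi_2^*\omega'\Phi_2=2\lambda_1/\sum_j\lambda_j=\kappa(\omega)$.
\end{IEEEproof}

We can now prove the theorem. Apply the lemma to each $\omega_i$, obtaining $d_i$, $c_i$ and $\omega_i'$.

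By part 1), $\bigotimes_i\omega_i$ is a sum or integral of filterings of $\bigotimes_i\tau_{d_i,c_i}$. By Proposition \ref{prop:schmidt}, its Schmidt number is at most that of the latter state. Proposition \ref{prop:dictionary} and Theorem \ref{thm:collapse} show that this is less than $2\Lambda$, and at most $2^{\lceil\log_2\Lambda\rceil}$ when all $d_i=2$.

By part 2), $\bigotimes_i\omega_i'$ is a limit of filterings of $\bigotimes_i\omega_i$. The vector $\bigotimes_i\Phi_{d_i}$ is maximally entangled, of local dimension $\prod_id_i$. Proposition \ref{prop:schmidt} therefore gives
\[
  \SN\Big(\bigotimes_i\omega_i\Big)\geq\SN\Big(\bigotimes_i\omega_i'\Big)\geq\prod_i\big(d_i\,\Phi_{d_i}^*\omega_i'\Phi_{d_i}\big)\geq\Lambda .
\]
The statements about $m$ and $C_0$ follow from $m=\lceil\log_2\SN\rceil$. \hfill$\blacksquare$

\subsection{Proofs of Proposition \ref{prop:certificate} and Theorem \ref{thm:guess}}
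\label{subsec:guess}

{\em Proposition \ref{prop:certificate}.} We show by induction that $\phi_n(N)\geq\tr NZ^{\otimes n}$ for all $N\geq0$. Define matrices $N_x$ on the last $n-1$ systems, and $N'$ on the first, by
\[
  \tr N_xK=\tr N(\xi_x\otimes K),\qquad\tr N'K=\tr N(K\otimes Z^{\otimes(n-1)}).
\]
They are positive semidefinite, because $\xi_x\geq0$ and $Z\geq0$. Then
\[
  \phi_n(N)=\big\|\big(\phi_{n-1}(N_x)\big)_x\big\|_\alpha
  \geq\big\|\big(\tr N_xZ^{\otimes(n-1)}\big)_x\big\|_\alpha
  =\phi_1(N')\geq\tr N'Z=\tr NZ^{\otimes n}.
\]
Summing over the outcomes of a measurement gives $\Psi_n\geq(\tr Z)^n$. Now apply Proposition \ref{prop:arikan}. \hfill$\blacksquare$

{\em Theorem \ref{thm:guess}, part 1).} Let $\Lambda=(1+(d-1)c)^n$. Theorem \ref{thm:collapse} and Proposition \ref{prop:dictionary} give a strategy with $G<2\Lambda$ almost surely. This proves the upper bound.

For the lower bound, take a rank-one measurement with vectors $v_y$ as in Proposition \ref{prop:dictionary}. At moment order one,
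\begin{equation}
  \label{eqn:firstMoment}
  \sum_y\phi_n(M_y)=\sum_y\Big(\sum_{x^n}|v_y(x^n)|\Big)^2
  \geq\sum_y\Big|\sum_{x^n}v_y(x^n)\Big|^2=\Lambda,
\end{equation}
since $\Lambda$ is the sum of the entries of $\Gamma_{d,c}^{\otimes n}$. By superadditivity the bound holds for all measurements. Every strategy thus has $\mathbb{E}[G]\geq\Lambda/(1+n\ln d)$, and $\mathbb{E}[G^\rho]\geq\mathbb{E}[G]^\rho$ for $\rho\geq1$. \hfill$\blacksquare$

{\em Theorem \ref{thm:guess}, part 2).} Let $\Psi$ be the infimum in (\ref{eqn:binary}). Given $S$, measure in its eigenbasis, and use $Q=(s,1-s)$ in (\ref{eqn:holder}) when the eigenvalue is $s$. This shows that $\Psi_1\leq\Psi$, and so $E(\rho)\leq\ln\Psi$.

For the converse, define for Hermitian $K$
\[
  g(K)=\inf\Big\{\sum_y\phi_1(N_y):\ N_y\geq0,\ \sum_yN_y\geq K\Big\},
\]
the infimum being over finite families. This function is finite, nonnegative, positively homogeneous and subadditive. By the Hahn-Banach theorem there is a Hermitian $Z$ with $\tr ZK\leq g(K)$ for all $K$ and $\tr Z=g(\Id)$. For $N\geq0$ we have $g(-N)=0$ and $g(N)\leq\phi_1(N)$. Hence $Z$ satisfies the hypotheses of Proposition \ref{prop:certificate}.

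It remains to show that $g(\Id)\geq\Psi$. We use operator convexity, as is done for measured divergences in \cite{BFT}. Let $\sum_yN_y\geq\Id$, and choose any $s_y\in(0,1)$. Put
\[
  C=\Big(\sum_yN_y\Big)^{-1/2}\leq\Id,\qquad R=\sum_ys_y\,CN_yC,\qquad S=CRC .
\]
The matrices $CN_yC$ form a measurement, so $0<R<\Id$ and $0<S<C^2\leq\Id$. Proposition \ref{prop:operator} gives
\[
  \sum_ys_y^{-\rho}N_y\ \geq\ C^{-1}R^{-\rho}C^{-1}=(CR^\rho C)^{-1}\ \geq\ S^{-\rho}.
\]
The same argument with $1-s_y$ in place of $s_y$ gives
\[
  \sum_y(1-s_y)^{-\rho}N_y\ \geq\ (C^2-S)^{-\rho}\ \geq\ (\Id-S)^{-\rho}.
\]
Take traces against $\xi_0$ and $\xi_1$ respectively, and add:
\[
  \sum_y\big[s_y^{-\rho}\tr N_y\xi_0+(1-s_y)^{-\rho}\tr N_y\xi_1\big]\geq\Psi .
\]
By (\ref{eqn:holder}), the infimum of the left side over the $s_y$ is $\sum_y\phi_1(N_y)$. Thus $g(\Id)\geq\Psi$. \hfill$\blacksquare$

\section{Conclusion}

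We identified exact entanglement dilution of maximally correlated states with worst-case guessing under quantum side information. For symmetric sources, a monotone pairing of erasure patterns collapses the spectrum of the list length, and the worst-case exponent equals the first-moment exponent. Local filtering then carries this result to all two-qubit states, all isotropic states and all qubit channels. For two qubits it gives the exact number of ebits at every block length.

Three questions are not settled here. The first is the entanglement cost of two qubits when a vanishing error is allowed; our formula only bounds it from above. The second is the exact cost of general states in higher dimensions. There the two halves of Lemma \ref{lem:reduction} can fail to meet, as they must for entangled states with positive partial transpose. The third is a formula for $E(\rho)$ for general sources, which remains unknown even for binary mixed sources when $\rho>1$.

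\end{document}
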